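\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}

\title{Stability of hyperbolic planforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H-planforms are the periodic patterns which bifurcate in equations invariant under the isometries of the hyperbolic plane $\D$. Chossat, Faye and Faugeras classified them for the octagonal lattice and left open whether any of them withstands perturbations which break its period. We answer this question for the Swift--Hohenberg and neural field equations. For every lattice and every eigenvalue above $1/4$, with no genericity assumption, we find the asymptotics of the top of the spectrum in $L^2(\D)$ of every H-planform of small amplitude $\varepsilon$. With a quadratic nonlinearity they are all unstable, either in $L^2(\D)$ or within their own period, at a rate at least of order $\varepsilon^{4/3}$. With a cubic nonlinearity, stability in $L^2(\D)$ is decided by comparing the normalized fourth moment of the eigenfunction with $3$. Finally we show that one of the octagonal H-planforms is exponentially stable, at a uniform rate, against localized perturbations and against periodic perturbations on every sublattice.
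\end{abstract}

\section{Introduction}

In the model of texture perception of \cite{CF09}, the activity of a cortical hypercolumn is a function of a structure tensor, and spontaneous activity leads to a pattern formation problem in the Poincar\'e disc $\D$. The simplest equation of this kind is the Swift--Hohenberg equation
\begin{equation}\label{eq:SH}
\partial_t u=-(\Delta+\alpha)^2u+\mu u+\nu u^2-\gamma u^3,
\end{equation}
where $\Delta$ is the Laplace--Beltrami operator for the metric of curvature $-1$. Its bifurcating steady states which are invariant under a lattice group $\Gamma$ are called H-planforms.

The main theorem of Chossat, Faye and Faugeras \cite[Theorem 5]{CFF} lists the isotropy types of the H-planforms which the Equivariant Branching Lemma generically provides for the octagonal lattice. The bifurcation diagrams were completed in \cite{FC}, and equation \eqref{eq:SH} is studied in \cite{CF15}. In these works the stability of an H-planform refers to perturbations with the same period. This restriction is serious, because the critical spectrum in $\D$ is continuous and a lattice retains only finitely many critical modes. Whether an H-planform can be observed once the restriction is lifted is question (ii) in the conclusion of \cite{CFF}. The Euclidean analogue is treated with Bloch waves \cite{Mielke}, a method which depends on the lattice being Abelian. We know of no earlier result in $\D$.

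Our aim is to strengthen the classification of \cite{CFF} by deciding stability in the whole plane, for all lattices. The main observation is that a square integrable superposition of nearly critical modes is almost invariant along horocycles. Its intensity is therefore equidistributed modulo $\Gamma$, so that to leading order it feels only the mean value of a periodic potential. The next order can also be computed exactly. Equidistribution on average over a fixed spectral window, on large compact surfaces, was proved in \cite{LMS}. Here we need it for every function in a shrinking window.

The paper is organized in the following way.
\begin{enumerate}
\item Section \ref{sec:patterns} constructs H-planforms without genericity assumptions. It also shows that no small steady state is linearly stable in $L^p(\D)$ for $p>2$, which is why we work in $L^2$.
\item Section \ref{sec:stability} determines the spectral edge of a weak periodic potential (Theorem \ref{thm:edge}), and from it the stability exponent in $\D$ of every small H-planform (Theorem \ref{thm:main}).
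\item Section \ref{sec:octagon} shows that the octagonal H-planform of type $\widetilde C_{6\kappa'}$ at the first eigenvalue is stable on every covering of $\D/\Gamma$ (Theorem \ref{thm:octagon}). The proof uses the first five positive eigenvalues of this surface, computed with error bounds in \cite{SU}. There is no other machine computation.
\item Section \ref{sec:neural} transfers the stability results to the neural field equation.
\end{enumerate}

\section{Periodic patterns and their perturbations}\label{sec:patterns}

\subsection{Lattices and stability exponents}

A lattice group $\Gamma$ is a cocompact, torsion-free Fuchsian group. We set $M=\D/\Gamma$ and write $\mean{f}$ for the mean value of $f$ on $M$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$. Functions are real unless otherwise stated, and the coefficients $\nu,\gamma$ are fixed.

The linearization of \eqref{eq:SH} at a $\Gamma$-periodic steady state $u$ is
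\[
L_u=-(\Delta+\alpha)^2+W_u,\qquad W_u=\mu+2\nu u-3\gamma u^2 .
\]
It is self-adjoint in $L^2(\D/\Gamma')$ for every subgroup $\Gamma'\subset\Gamma$.

\begin{definition}
Let $s_{\Gamma'}(u)$ be the supremum of the spectrum of $L_u$ in $L^2(\D/\Gamma')$, and write $s_\D(u)$ when $\Gamma'$ is trivial. We call $u$ \emph{observable} if $s_\Gamma(u)<0$ and $s_\D(u)<0$, and \emph{totally stable} if $\sup_{\Gamma'\subset\Gamma}s_{\Gamma'}(u)<0$.
\end{definition}

Since $H^2(\D/\Gamma')\subset L^\infty$, the inequality $s_{\Gamma'}(u)<0$ implies that small perturbations in $H^2(\D/\Gamma')$ decay exponentially under the nonlinear flow \cite[Theorem 5.1.1]{Henry}. If $s_\D(u)>0$, then $s_{\Gamma'}(u)>0$ for some $\Gamma'$ of finite index. Indeed $\Gamma$ is residually finite, so the support of a compactly supported test function embeds in a finite covering of $M$.

\subsection{Bifurcating solutions}

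Let $\lambda=\frac14+\rho^2$, $\rho>0$, be an eigenvalue of $-\Delta$ on $M$. No assumption is made on its eigenspace $E$. We set $d=\alpha-\lambda$. By a \emph{small H-planform} we mean any nonzero $\Gamma$-periodic steady state for which $|d|+|\mu|+\|u\|_\infty$ is small. Asymptotic statements about them refer to this quantity tending to $0$.

\begin{lemma}\label{lem:expansion}
The projection on $E$ of a small H-planform has the form $\varepsilon\varphi$, with $\varepsilon>0$ and $\mean{\varphi^2}=1$. In the uniform norm,
\[
u=\varepsilon\varphi+O(\varepsilon^2),\qquad \mu=d^2-\nu\mean{\varphi^3}\varepsilon+O(\varepsilon^2).
\]
If $\nu=0$, then $u=\varepsilon\varphi+O(\varepsilon^3)$ and $\mu=d^2+\gamma\mean{\varphi^4}\varepsilon^2+O(\varepsilon^4)$.
\end{lemma}
\begin{proof}
On $E^\perp$ the operator $(\Delta+\alpha)^2-\mu$ has a uniformly bounded inverse from $L^2$ to $H^4\subset C^0$. The component of $u$ in $E^\perp$ is therefore $O(\|u\|_\infty^2)$, and $O(\|u\|^3_\infty)$ if $\nu=0$. This gives the expansions of $u$. Those of $\mu$ follow on multiplying the equation by $\varphi$ and taking the mean.
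\end{proof}

The next statement follows from the classical variational approach to bifurcation \cite{Bohme}. It covers all subgroups to which the Equivariant Branching Lemma applies.

\begin{proposition}\label{prop:existence}
Let $H$ be maximal among the groups of isometries of $M$ which fix a nonzero vector of $E$. For all small $d$ and $a>0$ there are $\mu=O(d^2+a)$ and a small H-planform with $\mean{u^2}=a^2$ whose isotropy group is exactly $H$.
\end{proposition}
\begin{proof}
Put $q^2=\mean{((\Delta+\alpha)u)^2}$ and minimize $q^2/2-\nu\mean{u^3}/3+\gamma\mean{u^4}/4$ over the $H$-invariant $u\in H^2(M)$ with $\mean{u^2}=a^2$. Since $\|u\|_\infty\le C(a+q)$, the last two terms are bounded by $q^2/4+Ca^3$ for small $a$. By compactness of $H^2\subset C^0$ a minimizer exists. Comparison with an $H$-invariant element of $E$ gives $q^2\le C(d^2a^2+a^3)$, so $\|u\|_\infty=O(a)$. The gradient of the functional at $u$ is $H$-invariant, hence $u$ is a steady state with Lagrange multiplier
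$\mu=a^{-2}(q^2-\nu\mean{u^3}+\gamma\mean{u^4})$. Its isotropy group fixes the vector $\varphi$ of Lemma \ref{lem:expansion}, so it equals $H$.
\end{proof}

\subsection{Spherical functions}

We use the half-plane model $z=x+iy$, $y>0$, with area element $dA=y^{-2}dx\,dy$, and identify $z$ with the isometry $b_z:w\mapsto yw+x$.

For $t=\frac14+r^2\ge0$, let $\Phi_t$ be the radial solution of $-\Delta\Phi_t=t\Phi_t$ equal to $1$ at its center. We recall the following facts \cite{Helgason}. The average of an eigenfunction with eigenvalue $t$ over a circle of radius $\varrho$ is $\Phi_t(\varrho)$ times its value at the center. For $t\geq\frac14$ one has $|\Phi_t(\varrho)|\le C(1+\varrho)e^{-\varrho/2}$, and $\Phi_t$ decays exponentially, uniformly for $t\ge t_0>0$. The kernel of $g(-\Delta)$ in $\D$ is
\[
\int_{1/4}^\infty g(t)\,\Phi_t\,n(t)\,dt,\qquad n(t)=\frac{\tanh\pi r}{4\pi}.
\]
We also use the triple product formula \cite{BEGMP}: for real $r_1,r_2,r_3$,
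\begin{equation}\label{eq:triple}
\int_\D\Phi_{t_1}\Phi_{t_2}\Phi_{t_3}\,dA=\frac1{2\pi}\,
\frac{\prod_{\pm,\pm,\pm}\mathbf\Gamma\big(\frac14+\frac i2(\pm r_1\pm r_2\pm r_3)\big)}{\prod_{j}|\mathbf\Gamma(\frac12+ir_j)|^2}>0,
\end{equation}
where $\mathbf\Gamma$ is Euler's function. As $\Phi_t>0$ for $t\le\frac14$, it follows that $\int\Phi_\lambda^2\Phi_t\,dA>0$ for all $t>0$.

\subsection{Perturbations which are not square integrable}

For $p\neq2$ the $L^p$ spectrum of $\Delta$ fills a parabolic region \cite{Taylor}, so the rest state is spectrally unstable in $L^p$ even for slightly negative $\mu$. For $p>2$ this instability passes to all small steady states.

\begin{proposition}\label{prop:Lp}
Let $2<p\le\infty$. There is $c>0$ such that, for $\alpha$ near $\lambda$ and $\|W_u\|_\infty\le c$, the number $c$ is an eigenvalue of $L_u$ in $L^p(\D)$.
\end{proposition}
\begin{proof}
Let $\alpha=\frac14+r^2$ and $\zeta=\frac12+ir$. A fundamental solution of $\Delta+\alpha$ with pole at $i$ is the Legendre function $N_0(z)=-\frac1{2\pi}\mathsf Q_{\zeta-1}\big(\frac{1+|z|^2}{2y}\big)$. It has a logarithmic singularity at $i$, it is $O(y^{1/2})$ as $y\to0$, and it equals $c_0\,y^\zeta|z|^{-2\zeta}(1+O(|z|^{-2}))$ for $|z|\ge2$. Hence
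\[
N(z)=N_0(z)-c_0\int_0^1 y^\zeta|z-b|^{-2\zeta}\,db
\]
is another fundamental solution, and it is $O(y^{1/2}|z|^{-2})$ for $|z|\ge2$. Polar coordinates about $0$ and about $b$ show that $I_p=\int|N|\,y^{-1-1/p}dx\,dy$ is finite, because $\frac12+\frac1p<1$. The bound is locally uniform in $\alpha$. The operator
\[
Tg(z)=\int N(b_{z'}^{-1}z)\,g(z')\,dA(z')=\int N(w)\,g(b_zb_w^{-1}i)\,\operatorname{Im}w\;dA(w)
\]
is a right inverse of $\Delta+\alpha$. The function $z\mapsto g(b_zb_w^{-1}i)$ has $L^p$ norm $(\operatorname{Im}w)^{-1/p}\|g\|_p$, so $\|T\|_{p\to p}\le I_p$.

Choose $c$ with $2cI_p^2<1$. Since $\Phi_\alpha\in L^p$, the equation $f=\Phi_\alpha+T^2(W_u-c)f$ has a nonzero complex solution in $L^p$. Applying $(\Delta+\alpha)^2$ gives $L_uf=cf$.
\end{proof}

\section{Stability of patterns in $\D$}\label{sec:stability}

We fix a finite dimensional space $\mathcal V$ of smooth functions on $M$ with mean zero. For $V\in\mathcal V$, with components $V_j$ in the eigenspaces of eigenvalues $t_j>0$, we define
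\begin{equation}\label{eq:sigma}
\sigma(V)=n(\lambda)\sum_j\mean{V_j^2}\int_\D\Phi_\lambda^2\,\Phi_{t_j}\,dA,\qquad
\omega(V)=3\Big(\frac{\pi\sigma(V)}2\Big)^{2/3}.
\end{equation}
These numbers are finite, and positive if $V\ne0$.

\subsection{Nearly critical modes}

Let $\alpha=\frac14+r^2$ be close to $\lambda$, and set
\[
D=-\Delta-\alpha,\qquad U=y\partial_x,\qquad Y=y\partial_y,\qquad X=Y-\tfrac12 .
\]
The operators $U$ and $X$ are skew-adjoint in $L^2(\D)$, and
\begin{equation}\label{eq:algebra}
UX=(X-1)U,\qquad \Delta=U^2+Y^2-Y,\qquad D=-U^2-X^2-r^2 .
\end{equation}
Let $SM=\Gamma\backslash \mathrm{PSL}(2,\R)$ be the unit tangent bundle of $M$. The map $z\mapsto\Gamma b_z$ carries $U$ and $Y$ to the generators of the horocycle and geodesic flows. Let $\mathcal C$ be the pull-back of $C^\infty(SM)$ by this map. It consists of bounded functions, contains $C^\infty(M)$ and is stable under $U$ and $Y$. Let $\mathcal A$ be the algebra of operators generated by $\mathcal C$, $U$ and $X$.

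We write $\Pi_\eta$ for the spectral projection of $D$ on $[-\eta,\eta]$. We fix $0<\eta_0<\rho^2/2$ and call $\cH$ the range of $\Pi_{\eta_0}$. By elliptic regularity and homogeneity, each element of $\mathcal A$ is bounded from $\cH$ to $L^2$, uniformly in $\alpha$. This also justifies the integrations by parts below.

The first identity in the next lemma is of virial type. The second rests on a factorization familiar from the study of horocycle invariant distributions \cite{FF}.

\begin{lemma}\label{lem:virial}
There are $B,B'\in\mathcal A$, with coefficients linear in $V\in\mathcal V$ and continuous in $\alpha$, such that for $f\in\cH$
\begin{equation}\label{eq:virial}
\|Uf\|^2=-(Df,Xf),\qquad (Vf,f)=2(Bf,Uf)+(B'f,Df).
\end{equation}
In particular, for $V$ in a bounded set,
\begin{equation}\label{eq:equi}
|(Vf,f)|\le C\,\|f\|^{3/2}\|Df\|^{1/2}.
\end{equation}
\end{lemma}
\begin{proof}
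By \eqref{eq:algebra} and skew-adjointness, $(Df,Xf)=(Uf,UXf)=-\|Uf\|^2$.

Let $F=(X+ir)f$. Then
\begin{equation}\label{eq:F}
(X-ir)F=-U^2f-Df,\qquad UF=(X-1+ir)Uf,\qquad 2r^2f^2=|F|^2-\operatorname{Re}F^2 .
\end{equation}
Let $(q,\zeta)$ be either $(|F|^2,1)$ or $(F^2,1+2ir)$. The function $(Y-\zeta)q$ equals $2\operatorname{Re}\big(\bar F(X-ir)F\big)$ in the first case and $2F(X-ir)F$ in the second. By \eqref{eq:F}, both $Uq$ and $(Y-\zeta)q$ are sums of products in which one factor is $Df$, $Uf$ or a derivative of $Uf$.

The equation $(\Delta-\zeta(\zeta-1))Z=V$ has a smooth complex solution on $M$. For $\zeta=1$ this holds because $\mean V=0$, and for $\zeta=1+2ir$ because $\zeta(\zeta-1)$ is not real. Therefore
\[
\int_\D Vq\,dA=\int_\D Z\,\big[U(Uq)+(Y+\zeta-1)(Y-\zeta)q\big]\,dA .
\]
We integrate by parts until the factors $Uf$ and $Df$ carry no derivative, and take real parts. This gives the second identity, and \eqref{eq:equi} follows from the two together.
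\end{proof}

From now on we consider sequences along which $\alpha\to\lambda$ and $V$ converges in $\mathcal V$, and we omit the index. A \emph{quasimode} is a bounded sequence $f\in\cH$ with $\|Df\|\to0$. We set
\[
A=\Pi_{\eta_0}U^*B:\cH\to\cH,\qquad\text{so that}\qquad (Vf,f)=2(Af,f)+O(\|f\|\,\|Df\|).
\]
The following lemma says that $A$ spreads a quasimode uniformly over the neighbouring spectrum.

\begin{lemma}\label{lem:white}
Let $g\in L^1(\R)\cap L^\infty(\R)$ and $\delta\to0$. For any quasimodes $f,f'$,
\begin{equation}\label{eq:white}
\delta^{-1}\big(g(D/\delta)Af,Af'\big)=\sigma(V)\Big(\int_\R g\Big)(f,f')+o(1).
\end{equation}
\end{lemma}
\begin{proof}
By continuity we may take $V$ fixed, and replace $B$ by its value at $\alpha=\lambda$.

\emph{Step 1: the spectral density.} After division by $y^{1/2}$ and a Fourier transform in $x$, the space $L^2(\D)$ becomes $L^2(d\xi\,dy/y)$. The operator $U$ becomes $i\xi y$, the group $e^{\tau X}$ becomes the substitution $y\mapsto e^\tau y$, and $-\Delta-\frac14$ becomes $-(y\partial_y)^2+\xi^2y^2$. The Kontorovich--Lebedev expansion \cite{Lebedev} diagonalizes the last operator. It gives
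\[
U\,g(D/\delta)\Pi_{\eta_0}U^*=\int_{|t-\alpha|\le\eta_0}g\Big(\frac{t-\alpha}\delta\Big)Q_t\,dt,
\]
where $Q_t$ acts for each $\xi$ by the rank one kernel $k_t(|\xi|y)\,k_t(|\xi|y')$, and
\[
k_{1/4+r^2}(v)=\pi^{-1}(\sinh\pi r)^{1/2}\,v\,K_{ir}(v).
\]
Since $|K_{ir}|\le K_0$, we have $|k_t(v)|\le C\min(v^{1/2},v^{-1/2})$. Thus $k_t$ is continuous in $t$ with values in $L^2(dv/v)$, and $Q_t$ is norm continuous. With $Q=Q_\lambda$, the left side of \eqref{eq:white} is therefore $(\int g)(QBf,Bf')+o(1)$.

Moreover $Q=\int m_\tau(-iU)e^{\tau X}d\tau$, where $m_\tau(v)=k_\lambda(|v|)k_\lambda(e^\tau|v|)$ belongs to $C_0(\R)$ and is bounded by $Ce^{-|\tau|/2}$. Fourier transforms of functions in $C_c(\R)$ are dense in $C_0(\R)$. Hence $Q$ is a norm limit of operators
\begin{equation}\label{eq:approx}
\iint j(a,\tau)\,e^{aU}e^{\tau X}\,da\,d\tau,\qquad j\in C_c(\R^2).
\end{equation}

\emph{Step 2: equidistribution.} Let $f$ be a quasimode of norm $1$ and $F=(X+ir)f$. By \eqref{eq:virial}, $Uf\to0$. For any $P\in\mathcal A$ we then have $\|PUf\|^2=(Uf,P^*PUf)\to0$, and also $PDf\to0$. By \eqref{eq:F}, $PUF$ and $P(X-i\rho)F$ tend to $0$. Consequently
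\[
Bf=\beta F+\bar\beta\bar F+o(1),\qquad e^{aU}e^{\tau X}Bf=\beta'F+\bar\beta'\bar F+o(1)
\]
in $L^2$. Here $\beta$ is a complex valued element of $\mathcal C$ which does not depend on $f$, and $\beta'$ is $e^{i\rho\tau}$ times a translate of $\beta$.

From \eqref{eq:algebra} we get $\|Xf\|\to\rho$, so $\int|F|^2dA\to2\rho^2$ and $\int F^2dA\to0$. Push the measures $|F|^2dA$ and $F^2dA$ forward to the compact space $SM$. Since $U|F|^2$ and $U(F^2)$ tend to $0$ in $L^1$, every weak limit is invariant under the horocycle flow. By Furstenberg's theorem \cite{Furstenberg}, the only invariant probability measure of this flow is the Haar measure. Our two measures thus converge to $2\rho^2$ times the Haar measure and to $0$ respectively.

It follows that $(e^{aU}e^{\tau X}Bf,Bf)$ has a limit which does not depend on the quasimode. By \eqref{eq:approx} and dominated convergence, so does $(QBf,Bf)$. Call this limit $\sigma_0$. Polarization gives \eqref{eq:white} with $\sigma_0$ in place of $\sigma(V)$.

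\emph{Step 3: the value of $\sigma_0$.} Take $\alpha=\lambda$ and $\eta\to0$. Let $f$, $f'$ be unit vectors in the ranges of $\Pi_{\eta^2}$ and $\Pi_\eta$ respectively. Then $\|Uf\|=O(\eta)$, and polarization of \eqref{eq:virial} gives $(Vf,f')=(Af,f')+O(\eta)$. Hence $\Pi_\eta Vf=\Pi_\eta Af+O(\eta)$. Taking for $g$ the indicator function of $[-1,1]$, we find $\|\Pi_\eta Vf\|^2=(2\sigma_0+o(1))\eta$, uniformly in $f$.

Let $\tr$ be the trace per unit area on operators commuting with $\Gamma$, that is, the mean over $M$ of the diagonal of the kernel. It is positive and cyclic \cite{Atiyah}. Therefore
\[
\tr(\Pi_{\eta^2}V\Pi_\eta V)=(2\sigma_0+o(1))\,\eta\,\tr\Pi_{\eta^2}=\big(4\sigma_0\,n(\lambda)+o(1)\big)\eta^3 .
\]
On the other hand, let $p_\eta=\int_{|t-\lambda|\le\eta}\Phi_t\,n(t)\,dt$ be the kernel of $\Pi_\eta$. Averaging $V$ over circles, and then using dominated convergence, we find that the same trace equals
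\[
\sum_j\mean{V_j^2}\int_\D p_{\eta^2}\,p_\eta\,\Phi_{t_j}\,dA=\big(4\sigma(V)\,n(\lambda)+o(1)\big)\eta^3 .
\]
Hence $\sigma_0=\sigma(V)$.
\end{proof}

\subsection{The spectrum of a weak periodic potential}

Relation \eqref{eq:white} is, in the limit, that of a creation operator on a full Fock space. The completion of the square in the next proof is modelled on the computation of norms in that setting \cite{Lehner}.

\begin{theorem}\label{thm:edge}
As $\varepsilon\downarrow0$ and $\alpha\to\lambda$, uniformly for $V$ in bounded subsets of $\mathcal V$,
\[
\sup\spec_{L^2(\D)}\big(-(\Delta+\alpha)^2+\varepsilon V\big)=\big(\omega(V)+o(1)\big)\,\varepsilon^{4/3}.
\]
\end{theorem}
\begin{proof}
It is enough to argue along sequences on which $V$ converges. Let $\sigma$ be the limit of $\sigma(V)$. Put $S(f)=-\|Df\|^2+\varepsilon(Vf,f)$, and let $S_*$ be the supremum of $S$ on the unit sphere of $\cH$. Since $0\in\spec D$, estimate \eqref{eq:equi} gives $S_*\ge0$. If $f=f_1+f_2$ is a unit vector with $f_1\in\cH$ and $f_2\perp\cH$, then
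\[
S(f)\le S(f_1)-\eta_0^2\|f_2\|^2+C\varepsilon\|f_2\|\le S_*+O(\varepsilon^2).
\]
So it suffices to estimate $S_*$.

Fix $c>0$ and set $\delta=c\varepsilon^{2/3}$, $R=(\delta^2+D^2)^{-1}$ and $J=\varepsilon RA$. For $f\in\cH$,
\[
-\|Df\|^2+2\varepsilon(Af,f)=\delta^2\|f\|^2+\varepsilon^2(RAf,Af)-\|R^{-1/2}(f-Jf)\|^2 .
\]
If $f$ is bounded and $\|Df\|=O(\varepsilon^{2/3})$, Lemma \ref{lem:white} with $g(x)=(1+x^2)^{-1}$ turns this into
\begin{equation}\label{eq:square}
S(f)=\Big(c^2+\frac{\pi\sigma}c\Big)\varepsilon^{4/3}\|f\|^2-\|R^{-1/2}(f-Jf)\|^2+o(\varepsilon^{4/3}).
\end{equation}

\emph{Upper bound.} Take a unit vector $f\in\cH$ with $S(f)\ge S_*-\varepsilon^2$. By \eqref{eq:equi}, $\|Df\|^2\le\varepsilon^2+C\varepsilon\|Df\|^{1/2}$, so $\|Df\|=O(\varepsilon^{2/3})$ and \eqref{eq:square} applies. The infimum of $c^2+\pi\sigma/c$ over $c>0$ is $3(\pi\sigma/2)^{2/3}$.

\emph{Lower bound.} We may assume $\sigma>0$. Choose $c^3=\pi\sigma/2$, so that the first term in \eqref{eq:square} is $3\delta^2\|f\|^2$. The functions $(1+x^2)^{-2}$, $x^2(1+x^2)^{-2}$ and $\operatorname{sgn}(x)(1+x^2)^{-2}$ have integrals $\pi/2$, $\pi/2$ and $0$. For quasimodes $f,f'$, Lemma \ref{lem:white} therefore gives
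\[
(Jf,Jf')=(f,f')+o(1),\qquad \|DJf\|=\delta\,(\|f\|+o(1)),\qquad(\operatorname{sgn}(D)Jf,Jf')=o(1).
\]
In particular $J$ maps quasimodes to quasimodes.

Take a unit quasimode $h$, and put $f_0=\operatorname{sgn}(D)Jh$ and $f_k=J^kf_0$. Then $\|f_k\|\to1$ and $\|Df_k\|/\delta\to1$. For $j<k$ we have $(f_j,f_k)=(f_0,f_{k-j})+o(1)=o(1)$. For fixed $N$, the sum $f=f_0+\dots+f_{N-1}$ satisfies $\|f\|^2\to N$ and $f-Jf=f_0-f_N$. Hence $\|R^{-1/2}(f-Jf)\|^2\le(6+o(1))\delta^2$, and \eqref{eq:square} gives $S_*\ge(3-6/N+o(1))\delta^2$. Since $N$ is arbitrary, the theorem follows.
\end{proof}

\subsection{The stability criterion}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any lattice group and $\lambda=\frac14+\rho^2>\frac14$ any eigenvalue of $M$. Let $u$ be any small H-planform, with $\varepsilon$ and $\varphi$ as in Lemma \ref{lem:expansion}.
\begin{itemize}
\item[(i)] If $\nu\ne0$, then $s_\D(u)=\mu+(C_\rho+o(1))\,|\nu\varepsilon|^{4/3}$, where
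\[
C_\rho=3\left(\frac{\tanh\pi\rho}{4\pi}\;\frac{|\mathbf\Gamma(\frac14+\frac{3i\rho}2)|^2\,|\mathbf\Gamma(\frac14+\frac{i\rho}2)|^6}{|\mathbf\Gamma(\frac12+i\rho)|^6}\right)^{2/3}.
\]
Moreover $s_\D(u)+s_\Gamma(u)\ge(C_\rho+o(1))|\nu\varepsilon|^{4/3}$. Hence no small H-planform is observable.
\item[(ii)] If $\nu=0$, then
\[
s_\D(u)=(\alpha-\lambda)^2+\gamma\big(\mean{\varphi^4}-3\big)\varepsilon^2+\big(\omega(3\gamma(1-\varphi^2))+o(1)\big)\varepsilon^{8/3}.
\]
Suppose in particular that $\gamma>0$, that $\alpha=\lambda$, and that $\varphi$ is constant along the branch, as it is in the Equivariant Branching Lemma. Then near onset $s_\D(u)<0$ if $\mean{\varphi^4}<3$, and $s_\D(u)>0$ if $\mean{\varphi^4}\ge3$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) We have $W_u=\mu+2\nu\varepsilon\varphi+O(\varepsilon^2)$. We apply Theorem \ref{thm:edge} with $\mathcal V=E$. By \eqref{eq:triple} and \eqref{eq:sigma}, $\omega(2\nu\varphi)=C_\rho|\nu|^{4/3}$. Taking $\varphi$ as a test function on $M$ and using Lemma \ref{lem:expansion},
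\[
s_\Gamma(u)\ge-d^2+\mu+2\nu\mean{\varphi^3}\varepsilon+O(\varepsilon^2)=d^2-\mu+O(\varepsilon^2).
\]
Adding the two estimates gives the inequality.

(ii) Now $W_u=\mu-3\gamma\varepsilon^2+3\gamma\varepsilon^2(1-\varphi^2)+O(\varepsilon^4)$. The functions $1-\varphi^2$ have mean zero and span a finite dimensional space. We apply Theorem \ref{thm:edge} with $\varepsilon^2$ in place of $\varepsilon$, and insert the expansion of $\mu$. When $\mean{\varphi^4}=3$ the last term decides the sign. It is positive because $\varphi^2$ is not constant.
\end{proof}

\noindent{\em Remark 1:} The number $3$ is the fourth moment of a standard Gaussian variable.

\noindent{\em Remark 2:} For a nonconstant periodic pattern in the Euclidean plane, the translation modes always put $0$ in the $L^2$ spectrum. In $\D$ the Killing fields grow exponentially, and this obstruction disappears.

\section{A case study: a stable octagonal pattern}\label{sec:octagon}

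\subsection{The symmetries and the first eigenspace}

In this section $\Gamma$ is the regular octagonal lattice group, so that $M$ is the Bolza surface, of area $4\pi$. Its isometry group $G^*$ has order $96$ and contains the hyperelliptic involution $-Id$. The quotient $M/\{\pm Id\}$ is a sphere, with branch points at the six vertices of a regular octahedron. The group $G^*/\{\pm Id\}$ acts on it by the signed permutations of the coordinates $x_1,x_2,x_3$.

By \cite[Section 4.2]{CFF}, the irreducible representations of $G^*$ are real and have dimension at most $4$, and those of dimension at most $3$ are trivial on $-Id$. In the notation of that paper, the three dimensional ones are $\chi_8,\chi_{10},\chi_9,\chi_7$. They are generated respectively by
\begin{equation}\label{eq:reps}
x_1,\qquad x_2x_3,\qquad x_1(x_2^2-x_3^2),\qquad x_2x_3(x_2^2-x_3^2).
\end{equation}
The one dimensional representations are trivial on the preimage $G_0$ of the tetrahedral rotation group.

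Let $H=\widetilde C_{6\kappa'}$ be the stabilizer in $G^*$ of the vector $(1,1,1)$, and $K$ the stabilizer of the line through it. The permutation representation on the four diagonals of the cube is the sum of the trivial representation and $\chi_{10}$. So these are the only irreducible representations with a nonzero $K$-fixed vector.

We use the following result of Strohmaier and Uski \cite{SU} (see also \cite{Strohmaier}). The positive spectrum of $-\Delta$ on $M$ begins as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
eigenvalue & $3.83888\ldots$ & $5.3536\ldots$ & $8.2495\ldots$ & $14.7262\ldots$ & $15.0489\ldots$\\\hline
multiplicity & 3 & 4 & 2 & 4 & 3\\\hline
\end{tabular}
\end{center}
We need only the digits shown and the number of eigenvalues in each cluster. From now on $\lambda=3.83888\ldots$ is the first positive eigenvalue. The study of its eigenspace by symmetry and nodal domains goes back to \cite{Jenni}.

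\begin{lemma}\label{lem:gap}
The eigenspace $E$ carries the representation $\chi_8$. Every nonconstant $K$-invariant eigenfunction has eigenvalue at least $\Lambda=15.048$.
\end{lemma}
\begin{proof}
We first show that no one dimensional representation occurs in the table. The quotient $\Sigma=M/G_0$ is a sphere of area $\pi/6$ with cone points of orders $3,3,4$. A smooth simple closed curve avoiding these points bounds a disc $\Omega_i$ which contains at most one of them. This disc has a branched covering of degree at most $4$ which is a smooth disc of negative curvature. The Euclidean isoperimetric inequality holds for the latter, so $|\partial\Omega_i|^2\ge\pi|\Omega_i|$.

Let $\Omega\subset\Sigma$ be bounded by finitely many disjoint curves of this kind. Two of the discs $\Omega_i$ cannot cover $\Sigma$, so they are nested or disjoint. The complement of their union is then connected, and lies in $\Omega$ or in its complement. Hence
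\[
|\partial\Omega|^2\ge\pi\min(|\Omega|,|\Sigma|-|\Omega|).
\]
A nonconstant eigenfunction on $\Sigma$ has a nodal domain of area at most $\pi/12$. On it we apply the Faber--Krahn symmetrization, with isoperimetric constant $\pi$ instead of $4\pi$. The eigenvalue is at least $\frac14\,\pi j_0^2/(\pi/12)=3j_0^2>17$, where $j_0>2.4$ is the first zero of the Bessel function $J_0$.

Each cluster in the table thus spans a representation with no one dimensional constituent. So the first is irreducible, and the next three have no three dimensional constituent. Each of the last three functions in \eqref{eq:reps} is odd under the reflections in two perpendicular planes. An eigenfunction of one of these types has at least four nodal domains, which Courant's theorem forbids in $E$. Thus $E$ carries $\chi_8$, and none of the first four clusters contains a nonzero $K$-fixed vector.
\end{proof}

The space of $H$-fixed vectors in $E$ is a line. Let $\varphi$ span it, with $\mean{\varphi^2}=1$. The group $K$ preserves this line, so $\varphi^2$ is $K$-invariant.

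\subsection{The fourth moment}

We bound $m=\mean{\varphi^4}-1$ by combining spectral sum rules with a positive polynomial. This is the bootstrap method of \cite{Bon1,Bon2,KMP}, and the first two rules below appear in \cite{Bon1}. We derive all three.

\begin{lemma}\label{lem:moment}
$m<0.487$.
\end{lemma}
\begin{proof}
Write $\varphi^2=\sum_{j\ge0}c_j\psi_j$, where the $\psi_j$ are eigenfunctions with distinct eigenvalues $t_j$ and $\mean{\psi_j^2}=1$. Then $c_0=1$, $t_0=0$ and $m=\sum_{j\ge1}c_j^2$. By Lemma \ref{lem:gap} we may assume $t_j\ge\Lambda$ for $j\ge1$. Set
\[
\ell=2\lambda^2,\qquad k=2(\lambda+2)^2,\qquad q(x)=x^2-2x-\ell,
\]
\[
P_0=3x+2\lambda,\qquad P_1=x^3-x^2-2\ell x,\qquad P_2=q\,\big((x-6)q-kx\big).
\]
We claim that
\begin{equation}\label{eq:sumrules}
\sum_{j\ge0}c_j^2\,P_n(t_j-2\lambda)=0,\qquad n=0,1,2.
\end{equation}
For $n=0$ this is the identity $\mean{|\nabla\varphi^2|^2}=\frac43\mean{\nabla\varphi^3\cdot\nabla\varphi}=\frac{4\lambda}3\mean{\varphi^4}$.

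For $n=1,2$ we use the raising operator $\partial$. It is a complex vector field on $SM$ which increases by one the weight under rotations of the fibre. It satisfies $\partial^*=-\bar\partial$, $\bar\partial\partial=\Delta$ in weight $0$, and $\partial\bar\partial-\bar\partial\partial=2n$ in weight $n$. Put $\varphi_n=\partial^n\varphi$, $e_n=|\varphi_n|^2$ and $a_n=\lambda+n(n+1)$. By induction $\bar\partial\varphi_{n+1}=-a_n\varphi_n$, and the Leibniz rule gives
\[
e_1=(\lambda+\tfrac12\Delta)e_0,\qquad e_{n+1}=(\Delta+a_n+a_{n-1})e_n-a_{n-1}^2e_{n-1}\quad(n\ge1).
\]
Hence $e_n=\sum_j c_j\,p_n(t_j-2\lambda)\psi_j$, with
\[
p_0=1,\qquad p_1=-x/2,\qquad p_2=q/2,\qquad p_3=(8-x)p_2-(\lambda+2)^2p_1 .
\]
The function $\varphi_n^2$ has weight $2n$, so $\|\partial(\varphi_n^2)\|^2-\|\bar\partial(\varphi_n^2)\|^2=4n\|\varphi_n^2\|^2$. This reads
\[
\mean{e_n\,(e_{n+1}-ne_n-a_{n-1}^2e_{n-1})}=0 .
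\]
For $n=1,2$ one has $p_n(p_{n+1}-np_n-a_{n-1}^2p_{n-1})=-P_n/4$, which proves \eqref{eq:sumrules}.

Now take $P=P_2-268P_1+24300P_0$, that is
\begin{align*}
P(x)={}&x^5-10x^4-(240+2\ell+k)x^3+(244+16\ell+2k)x^2\\
&+\big(72900+\ell(\ell+k+512)\big)x+48600\lambda-6\ell^2 .
\end{align*}
From $3.8388\le\lambda\le3.8389$ we get $29.4727\le\ell\le29.4744$ and $68.1831\le k\le68.1856$. For $x\ge0$ it follows that
\begin{align*}
P(x)&\ge x^5-10x^4-367.14\,x^3+851.9\,x^2+90868\,x+181353\\
&=(x-16)^2(x^3+22x^2+80.86\,x-2192.58)+5.28\,x+742653.48 .
\end{align*}
The cubic factor is increasing for $x\ge0$, exceeds $-2$ at $x=7.37$, and is positive at $x=8$. Hence $P(x)>742500$ for $x\ge7.37$, a range which contains $t_j-2\lambda$ for all $j\ge1$. On the other hand
\[
-P(-2\lambda)=2\ell k-536\,\ell+97200\,\lambda<361400 .
\]
By \eqref{eq:sumrules}, $m\le361400/742500<0.487$.
\end{proof}

\subsection{Perturbations with an arbitrary period}

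On a general covering of $M$, nearly critical modes need not be equidistributed. The gap $\Lambda$ nevertheless limits how well they can avoid the pattern. We set
\[
\theta=\frac{4\lambda}{3\Lambda-4\lambda}<0.516,\qquad\text{so that}\qquad \sqrt{m\theta}<0.5013 .
\]

\begin{lemma}\label{lem:covers}
There is a constant $C$ with the following property. Let $\Gamma'\subset\Gamma$ be any subgroup and $0\le\delta\le1$. Let $f$ be a unit vector of $L^2(\D/\Gamma')$ whose spectral support for $-\Delta$ lies in $[\lambda-\delta,\lambda+\delta]$. Then
\[
(\varphi^2f,f)\ge1-\sqrt{m\theta}-C\delta .
\]
\end{lemma}
\begin{proof}
Given a function on $\D/\Gamma'$, sum it over the fibres of the covering of $M$, average the result over $K$, and multiply by $4\pi$. Let $h$, $e$ and $g$ be the functions on $M$ obtained in this way from $f^2$, $|\nabla f|^2$ and $f(\Delta+\lambda)f$. The lifts of a small ball of $M$ are disjoint. Interior elliptic estimates on them show that the sums converge with all their derivatives, and that $h\le C$ independently of $\Gamma'$. We have
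\[
\mean h=1,\qquad\mean{|g|}\le\delta,\qquad\Delta h=2e-2\lambda h+2g,\qquad|\nabla h|^2\le4he,
\]
the last relation by the Cauchy--Schwarz inequality. Multiplying the third relation by $h$ gives
\[
\mean{|\nabla h|^2}=2\lambda\mean{h^2}-2\mean{he}-2\mean{hg}\le2\lambda\mean{h^2}-\tfrac12\mean{|\nabla h|^2}+C\delta .
\]
Since $h$ is $K$-invariant, Lemma \ref{lem:gap} yields
\[
\Lambda\big(\mean{h^2}-1\big)\le\mean{|\nabla h|^2}\le\tfrac{4\lambda}3\mean{h^2}+C\delta,
\]
that is $\mean{(h-1)^2}\le\theta+C\delta$. Finally
\[
(\varphi^2f,f)=\mean{\varphi^2h}=1+\mean{(\varphi^2-1)(h-1)}\ge1-\sqrt{m(\theta+C\delta)}.\qedhere
\]
\end{proof}

\subsection{The totally stable H-planform}

\begin{theorem}\label{thm:octagon}
Let $\nu=0$ and $\gamma=1$. There is $\mu_0>0$ such that, whenever
\[
0<\mu<\mu_0,\qquad|\alpha-\lambda|\le\sqrt\mu/20,
\]
equation \eqref{eq:SH} has an octagonal H-planform $u$ of isotropy type $\widetilde C_{6\kappa'}$ which satisfies
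\[
s_{\Gamma'}(u)\le-\mu/400\qquad\text{for every subgroup }\Gamma'\subset\Gamma .
\]
In particular $u$ is totally stable, and hence observable. The small H-planforms of the two other types $C_{8\kappa}$ and $\widetilde D_{2\kappa}$ at this eigenvalue satisfy $s_\Gamma>0$.
\end{theorem}
\begin{proof}
Among $H$-invariant functions the kernel of $(\Delta+\lambda)^2$ is spanned by $\varphi$. The Lyapunov--Schmidt reduction gives solutions depending smoothly on $(\alpha,\varepsilon)$, with
\[
u=\varepsilon\varphi+O(\varepsilon^3),\qquad\mu=d^2+(1+m)\varepsilon^2+O(\varepsilon^4).
\]
By the intermediate value theorem they reach every $(\alpha,\mu)$ in the statement. There $\varepsilon^2$ is comparable to $\mu$, $d=O(\varepsilon)$, and $1.487\,\varepsilon^2\ge\mu-d^2\ge0.9975\,\mu$ by Lemma \ref{lem:moment}.

Let $\delta=\varepsilon^{1/2}$. Split a unit vector $f\in H^2(\D/\Gamma')$ as $f_1+f_2$, where $f_1$ is its spectral projection on $[\lambda-\delta,\lambda+\delta]$. For small $\varepsilon$ we have $\|(\Delta+\alpha)f\|\ge\frac\delta2\|f_2\|$. Since $W_u=\mu-3\varepsilon^2\varphi^2+O(\varepsilon^4)$, Lemma \ref{lem:covers} gives
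\begin{align*}
(L_uf,f)&\le\mu-3\big(1-\sqrt{m\theta}\big)\varepsilon^2-\tfrac{\varepsilon}4\|f_2\|^2+C\varepsilon^2\|f_2\|+C\varepsilon^{5/2}\\
&\le\mu-1.4961\,\varepsilon^2+C'\varepsilon^{5/2},
\end{align*}
with constants independent of $\Gamma'$. As $1.4961\times0.9975/1.487>1.0035$, the right side is at most $-\mu/400$ for small $\mu$.

The two other types correspond to the directions $(1,0,0)$ and $(1,1,0)$ in $E\simeq\R^3$. By symmetry, the fourth moment on $E$ has the form $a|x|^4+b\sum x_i^4$. For orthogonal normalized $\phi,\psi\in E$, its second derivative at $\phi$ along the great circle through $\psi$ is $4(3\mean{\phi^2\psi^2}-\mean{\phi^4})$. For $\phi=\varphi$ this is positive, by Lemma \ref{lem:moment} and by Lemma \ref{lem:covers} with $\Gamma'=\Gamma$ and $\delta=0$. Hence $b>0$. If $\phi$ is one of the two other directions, the second derivative is then negative for some $\psi$. On the corresponding branch
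\[
s_\Gamma(u)\ge\mean{\psi L_u\psi}=\big(\mean{\phi^4}-3\mean{\phi^2\psi^2}\big)\varepsilon^2+O(\varepsilon^4)>0.\qedhere
\]
\end{proof}

\noindent{\em Remark 3:} Since $s_\Gamma(u)<0$, each of these solutions persists under small changes of $(\alpha,\mu,\nu,\gamma)$, and $s_{\Gamma'}$ varies continuously, uniformly in $\Gamma'$. Totally stable H-planforms therefore exist for an open set of parameters. This is a form of the frequency locking envisaged in \cite{CFF}. It is compatible with Theorem \ref{thm:main}(i), where $\nu\neq0$ is fixed before the amplitude tends to $0$.

\noindent{\em Remark 4:} The description \eqref{eq:reps} shows that one type should be added to the list in the arXiv version of \cite[Theorem 5]{CFF}. In $\chi_9$ the vector $(x_1+x_2)(x_1x_2-x_3^2)$ has isotropy type $\widetilde D_{2\kappa}$ and spans the fixed space of its isotropy group.

\section{The neural field equation}\label{sec:neural}

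In $\D$, the model of \cite{CF09,CFF} without input takes the form
\begin{equation}\label{eq:NF}
\partial_t v=-v+g\,w*S(v),
\end{equation}
where $g$ is the gain, $S$ is smooth, $S(0)=0$ and $S'(0)=1$. We take $w\in L^1(\D)$ radial, so that convolution with $w$ is the operator $\mathcal W=\hat w(-\Delta)$, with $\hat w(t)=\int w\,\Phi_t\,dA$. We assume that $\hat w$ attains its maximum over $[0,\infty)$ only at an eigenvalue $\lambda>\frac14$ of $M$, with $\hat w(\lambda)=1$ and $\hat w''(\lambda)<0$. A suitably weighted difference of two heat kernels is a Mexican hat function of this kind. Small H-planforms are now nonzero periodic steady states with $(g,v)$ close to $(1,0)$.

\begin{proposition}
If $S''(0)\ne0$, no small H-planform of \eqref{eq:NF} is observable. If $S$ is odd and $S'''(0)<0$, as for $S=\tanh$, then the criterion $\mean{\varphi^4}<3$ of Theorem \ref{thm:main}(ii) holds on the branches given by the Equivariant Branching Lemma. In the latter case, the octagonal branch of type $\widetilde C_{6\kappa'}$ at the first eigenvalue is totally stable near onset.
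\end{proposition}
\begin{proof}
With $u=S(v)$ and $\mu=1-1/g$, the steady equation becomes
\[
-(1-\mathcal W)u+\mu u+(1-\mu)\big(u-S^{-1}(u)\big)=0 .
\]
Let $L$ be its linearization and $b=S'(v)^{1/2}$. The linearization of \eqref{eq:NF} is conjugate to $-1+g\,b\mathcal Wb=g\,bLb$. On every covering, the top of its spectrum therefore has the same sign as that of $L$, and a comparable size.

We have $u-S^{-1}(u)=\frac12S''(0)u^2+O(u^3)$, and $u-S^{-1}(u)=\frac16S'''(0)u^3+O(u^5)$ if $S$ is odd. The operator $\mathcal W$ is compact on $C^0(M)$, and $1-\mathcal W$ has kernel $E$. So Lemma \ref{lem:expansion} and the Lyapunov--Schmidt reduction hold with $d=0$. The factor $1-\mu$ affects only the remainders.

The symbol $1-\hat w(t)$ is equivalent to $c(t-\lambda)^2$ at $\lambda$, with $c>0$. It is bounded below by a positive constant outside any neighbourhood of $\lambda$. The reduction to $\cH$ in the proof of Theorem \ref{thm:edge} thus holds for every small $\eta_0$. On $\cH$ the operator $1-\mathcal W$ lies between two multiples of $D^2$, whose coefficients tend to $c$ as $\eta_0\to0$. Hence Theorem \ref{thm:edge} holds with $c^{-1/3}\omega$ in place of $\omega$, and the proof of Theorem \ref{thm:main} applies. The stability estimate in Theorem \ref{thm:octagon} requires only that the symbol be nonnegative, and at least a constant times $\delta^2$ when $|t-\lambda|\ge\delta$. This is the case here.
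\end{proof}

\section{Conclusion}

Near onset, the stability of an H-planform in the whole hyperbolic plane is decided by the quadratic term of the equation and by the fourth moment of one eigenfunction. Within the octagonal classification of \cite{CFF} there is a pattern which withstands localized perturbations as well as periodic perturbations on all sublattices. Three questions remain open.
\begin{itemize}
\item[(i)] We do not know whether the cubic equation has an observable H-planform for every $\alpha>\frac14$. By Theorem \ref{thm:main}, this calls for a surface with eigenvalue $\alpha$ and an eigenfunction whose normalized fourth moment is less than $3$.
\item[(ii)] Lemma \ref{lem:covers} gives only a sufficient condition for total stability. We have no example of an observable H-planform which fails to be totally stable.
\item[(iii)] Our results concern $\D$. The space of structure tensors has an additional Euclidean factor, and we have not studied perturbations which vary along it.
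\end{itemize}

\end{document}
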